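# Irreducible tensor products for the double covers of $S_n$ and $A_n$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morotti classified the irreducible tensor products for the double covers of the symmetric and alternating groups in odd characteristic. We give a short proof of the full classification, including the labels of the products. It uses no computer calculation and no earlier classification of tensor products, so it also reproves the non-spin case.

## 1. The theorem

Let $F$ be algebraically closed of characteristic $p\ge3$, and let $G$ be $\tilde S_n$ or $\tilde A_n$. We assume $n\ge4$, since no examples occur for smaller $n$.

The simple non-spin modules are $D^\lambda$ for $\tilde S_n$ and $E^\lambda,E^\lambda_\pm$ for $\tilde A_n$. Here $\lambda$ is $p$-regular, and $D^{\lambda^{\mathtt M}}=D^\lambda\otimes\mathrm{sgn}$. The simple spin modules are $L(\lambda,0)$ or $L(\lambda,\pm)$, with $\lambda$ restricted $p$-strict. Here $L=D$ for $\tilde S_n$ and $L=E$ for $\tilde A_n$.

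For $m=kp+r$ with $1\le r\le p$, put $\operatorname{res}m=\min(r-1,p-r)$. Put $\beta_m=(p^k,r)$ if $r<p$ and $\beta_m=(p^k,p-1,1)$ if $r=p$. The *basic spin* modules have label $\beta_n$.

A $p$-regular partition $(a_1^{b_1},\dots,a_h^{b_h})$, with $a_1>\dots>a_h$, is *JS* if $p\mid a_i-a_{i+1}+b_i+b_{i+1}$ for all $i<h$. A restricted $p$-strict partition $(\lambda_1,\dots,\lambda_h)$ is *JS(0)* if $\lambda_h=1$ and $\operatorname{res}\lambda_i=\operatorname{res}(\lambda_{i+1}+1)$ for all $i<h$.

**Theorem** (Morotti [M1, Theorems 1.1 and 1.2]). *Let $V,W$ be simple $FG$-modules of dimension greater than $1$. Then $V\otimes W$ is simple if and only if, up to interchanging $V$ and $W$, one of the following holds.*

**(N1)** *$G=\tilde A_n$, $p\nmid n$, $V=E^{(n-1,1)}$, and $W=E^\lambda_\pm$ with $\lambda=\lambda^{\mathtt M}$ JS. The product is $E^\nu$, where $\nu$ is obtained from $\lambda$ by removing the top removable node and adding either of the two bottom addable nodes of $\lambda$.*

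**(N2)** *$p\nmid n$, $V$ is the restriction to $G$ of $D^{(n-1,1)}$ or $D^{(n-1,1)}\otimes\mathrm{sgn}$, and $W=L(\lambda,\pm)$ with $\lambda$ JS(0). The product is $L(\nu,0)$, where $\nu$ is obtained from $\lambda$ by removing the bottom removable node and adding the top addable node.*

**(B)** *$p\nmid n(n^2-4)$, and $n$ is even if $G=\tilde S_n$ and odd if $G=\tilde A_n$. The module $V$ is basic spin, and $W$ is the restriction of $D^{(a,b)}$ or $D^{(a,b)}\otimes\mathrm{sgn}$, with $(a,b)$ JS and $b>0$. The product is $L(\mu,0)$, where*
$$\mu=\begin{cases}\beta_{a+1}\cup\beta_{b-1}&\text{if }a=b,\\ \beta_a\cup\beta_b&\text{if }a-b=p-2,\\ \beta_a+\beta_b&\text{otherwise.}\end{cases}$$

**(X)** *The pair appears in the table. In the rows marked $\dagger$, the Brauer characters must satisfy $\chi_V\chi_W(g)=1$, where $g$ is the lift of order $5$ of a $5$-cycle.*

| $G$ | $p$ | $V$ | $W$ | $V\otimes W$ |
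|---|---|---|---|---|
| $\tilde S_6$ | $\ge7$ | $D(\beta_6,\pm)$ | $D((3,2,1),\pm)$ | $D^{(3,2,1)}$ |
| $\tilde A_9$ | $\ge7$ | $E(\beta_9,\pm)$ | $E^{(3^3)}_\pm$ | $E((5,3,1),\pm)$ |
| $\tilde A_5$ | $\ne5$ | $E(\beta_5,+)$ | $E(\beta_5,-)$ | $E^{(4,1)}$ |
| $\tilde A_5\ \dagger$ | $\ne5$ | $E(\beta_5,\pm)$ | $E^{(3,1^2)}_\pm$ | $E((4,1),0)$ |
| $\tilde A_6$ | $3$ | $E(\beta_6,+)$ | $E(\beta_6,-)$ | $E^{(5,1)}$ |
| $\tilde A_6\ \dagger$ | $3$ | $E(\beta_6,\pm)$ | $E^{(4,1^2)}_\pm$ | $E((4,2),\pm)$ |
| $\tilde A_6$ | $3$ | $E^{(4,1^2)}_+$ | $E^{(4,1^2)}_-$ | $E^{(4,2)}$ |

**Previous work.** The non-spin case is due to Zisser [Z], Bessenrodt and Kleshchev [BK1, BK2, BK3], and Morotti [M2, M3]. The spin cases for $\tilde S_n$ in characteristic $0$ are in [BK4, Be]. Kleshchev and Tiep [KT] obtained reductions for $p\ge5$.

To my knowledge, [M1] is the only previous proof of the whole theorem. It quotes the non-spin classification, and it quotes [M4] for the labels in (B). It then uses detailed branching arguments, several separate arguments for $p=3$, computer calculations, and an inspection of all $n\le12$.

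**What is new.** The proof is new. Its starting point is Lemma 1: if $\Lambda^2D^{(n-1,1)}$ does not embed in $\operatorname{End}W$, then the last Jucys–Murphy element acts as a scalar. This applies to one factor of every simple product, and it forces the other factor to be a hook module or basic spin. The congruences on $n$ then come from two explicit operators, whose squares are $\pm n$ and $n(n^2-4)/4$.

The idea of comparing $\operatorname{End}V$ with $\operatorname{End}W$ comes from [BK2, BK3]. Alternating sums of $3$-cycles and $5$-cycles are used in [M1], where our element $x$ appears as $x_{1^3}$. No lemma of [M1] is used here.

## 2. Notation and quoted facts

### Cycles

We use the cover generated by a central involution $z$ and lifts $t_{ij}$ of the transpositions, with
$$t_{ij}^2=1,\qquad t_{ji}=zt_{ij},\qquad gt_{ij}g^{-1}=z^{|g|}t_{g(i)g(j)},$$
where $|g|$ is the parity of $g$. Passing to the other cover only rescales the operators.

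The element $[i_1\dots i_k]=t_{i_1i_2}\cdots t_{i_{k-1}i_k}$ lifts a $k$-cycle. Conjugating it by itself gives $[i_2\dots i_ki_1]=z^{k-1}[i_1\dots i_k]$. In particular $c=[123]$ has order $3$ and inverse $[213]$. Writing $\{\,,\}$ for the anticommutator, put
$$a_{ijk}=[ijk]-[jik],\qquad s_{ijk}=[ijk]+[jik]=\{t_{ij},t_{jk}\},$$
$$\tau_{ijk}=t_{ij}+t_{jk}+t_{ki}=t_{ij}(1+s_{ijk}),\qquad J_i=\sum_{j\ne i}t_{ij}.$$
Then $a_{ijk}^2=s_{ijk}-2$, and
$$\sum_{m\ne i,j}[ijm]=t_{ij}J_j-z.\tag{1}$$

Let $M$ be the permutation module with orthonormal basis $e_1,\dots,e_n$. Put $\mathbf 1=\sum e_i$, $M_0=\mathbf 1^\perp$ and $\bar M=M/F\mathbf 1$. The image of $M_0$ in $\bar M$ is $D=D^{(n-1,1)}$. It carries a nondegenerate form, and we put $d=\dim D$. If $p\nmid n$, then $D=\bar M$ and $d=n-1$. If $p\mid n$, then $d=n-2$ and
$$\Lambda^k\bar M/\Lambda^kD\cong\Lambda^{k-1}D.\tag{2}$$

For odd $k$ there is an equivariant map $f_k:\Lambda^kM\to F\tilde A_n$ given by
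$$f_k(e_{i_1}\wedge\dots\wedge e_{i_k})=\sum_{\sigma\in S_k,\ \sigma(1)=1}\mathrm{sgn}(\sigma)\,[i_{\sigma1}\dots i_{\sigma k}].$$
On spin modules the same formula defines $f_k$ for even $k$, and this map is equivariant up to the sign character. The values of $f_2$ and $f_3$ on basis vectors are $t_{ij}$ and $a_{ijk}$.

Let $K\le A_4$ be the Klein four-group, and put
$$x=\sum_{g\in K}g(c-c^{-1})g^{-1}=a_{123}-a_{124}+a_{134}-a_{234}.$$
Up to sign, $x$ is $f_3\big((e_2-e_1)\wedge(e_3-e_1)\wedge(e_4-e_1)\big)$. So the $G$-conjugates of $x$ span $f_3(\Lambda^3M_0)$.

For a simple $FG$-module $W$, let $\hat W$ be a simple $F\tilde S_n$-module containing it. Put $W'=W\otimes\mathrm{sgn}$ if $G=\tilde S_n$, and $W'=t_{12}W\subseteq\hat W$ if $G=\tilde A_n$. A conjugation-stable set of relations holds on $W$ if and only if it holds on $\hat W$.

### Quoted facts

**(Q1) Hooks** [Pe]. The $\Lambda^kD$, for $0\le k\le d$, are pairwise non-isomorphic simple $FS_n$-modules. The Hodge star gives $\Lambda^kD\otimes\mathrm{sgn}\cong\Lambda^{d-k}D$. So on $A_n$ the only coincidences are $\Lambda^kD\cong\Lambda^{d-k}D$. Only $\Lambda^{d/2}D$ becomes reducible, and its constituents are the two eigenspaces of the star.

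**(Q2) Basic spin modules** [W]. The basic spin modules of $\tilde S_n$ are the simple modules of the Clifford algebra $C(D)=\bigoplus_j\Lambda^jD$, with $t_{ij}$ acting as $(e_i-e_j)/\sqrt2$.

Consequently, if $\Delta$ is basic spin for $G$, Clifford multiplication is a nonzero $G$-map from $\Lambda^jD$ to $\operatorname{End}\Delta$ for even $j$, and to $\operatorname{Hom}(\Delta,\Delta')$ for odd $j$. Also $\Delta\not\cong\Delta'$ exactly when $d$ is odd for $\tilde S_n$, or even for $\tilde A_n$.

**(Q3) Branching rules** [K1, Chapters 11 and 22], [BrK1], [Ph]. Let $\mathsf D(\mu)$ denote either $D^\mu$ or the simple supermodule $D(\mu)$. The latter is $D(\mu,0)$ (type M) or $D(\mu,+)\oplus D(\mu,-)$ (type Q). Adding a node of nonzero residue changes the type. Let $\varepsilon_i,\varphi_i$ be the numbers of normal and conormal $i$-nodes of $\mu$.

- (a) $\operatorname{Res}_i^r\mathsf D(\mu)=0$ exactly when $r>\varepsilon_i$. For $r=\varepsilon_i$, all its composition factors are $\mathsf D(\tilde e_i^r\mu)$.
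- (b) $\operatorname{Ind}_i\mathsf D(\mu)=0$ if $\varphi_i=0$. Otherwise it is an indecomposable (super)module, taken twice if $\mu$ has type Q and $i\ne0$. This indecomposable is simple exactly when $\varphi_i=1$, and its label is then $\mu$ with the conormal $i$-node added.
- (c) $\sum w_i\varphi_i=1+\sum w_i\varepsilon_i$, where $w_i=2$ for nonzero spin residues and $w_i=1$ otherwise.
- (d) $\operatorname{Res}_i$ is the generalized eigenspace of $J_n$ for $i$, or in the spin case of $J_n^2$ for $i(i+1)/2$.
- (e) $\operatorname{Res}D^\lambda$ is simple exactly when $\lambda$ is JS. $\operatorname{Res}D(\lambda)$ is simple and equal to $\operatorname{Res}_0D(\lambda)$ exactly when $\lambda$ is JS(0). The only normal node is then the top, respectively bottom, removable node.

Section 7.3 quotes some character formulas in order to name the products. We use the tables [At] only for $n\le7$.

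**Standing assumption for Sections 3–6.** We assume $d\ge5$, and $d\ne6$ if $G=\tilde A_n$. Thus $\Lambda^2D$ and $\Lambda^3D$ are nontrivial simple $FG$-modules. The excluded groups are treated in Section 8.

## 3. The reduction

**Lemma 1.** *Let $W$ be simple with $\dim W>1$ and $\operatorname{Hom}_G(\Lambda^2D,\operatorname{End}W)=0$.*

1. *All $J_i$ act on $\hat W$ as the same scalar $\gamma$. If $W$ is spin or $W\ne\hat W$, then $\gamma=0$. The label of $W$ is JS in the non-spin case and JS(0) in the spin case.*
2. *On $W$, the map $f_3$ factors through $\Lambda^3\bar M$ and embeds $\Lambda^3D$ in $\operatorname{End}W$. In particular $xW\ne0$.*

*Proof.* The operators $y_{ij}=\sum_ma_{ijm}=f_3(e_i\wedge e_j\wedge\mathbf 1)$ define a $G$-map $\Lambda^2\bar M\to\operatorname{End}W$. By hypothesis it vanishes on $\Lambda^2D$. We claim that it is zero.

We may assume $p\mid n$. By (2), $y_{ij}=h(e_j-e_i)$ for a $G$-map $h:D\to\operatorname{End}W$. The map $u\wedge v\mapsto[h(u),h(v)]$ also vanishes by hypothesis. So the $h(u)$ have a common eigenvector $w$, of some weight $\chi\in D^*$, and
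$$\chi(e_j-e_i)\,w=\sum_m\big([ijm]-[jim]\big)w.$$
If $\chi(e_j-e_i)\ne0$, none of these $3$-cycles fixes $\chi$. The right side is then a sum of eigenvectors of weights different from $\chi$, which is impossible. Hence $\chi=0$. The common kernel of the $h(u)$ is therefore a nonzero submodule, so $h=0$. This proves the claim.

By (1), $y_{ij}=t_{ij}(J_j-zJ_i)$. So $J_j=zJ_i$ on $\hat W$ for all $i\ne j$. In the spin case this forces all $J_i$ to vanish. In the non-spin case they are equal, hence central, hence scalar. The scalar is $0$ if $W\ne\hat W$, because $J_iW\subseteq W'$.

Now $t_{1n}=\gamma-\sum_{1<j<n}t_{1j}$. So $F\tilde S_{n-1}$ and $F\tilde S_n$ act by the same operators, and (Q3)(d),(e) complete part 1.

The claim also says that $f_3$ factors through $\Lambda^3\bar M$. If it vanished on $\Lambda^3D$, it would vanish entirely, by (2) and the hypothesis. Then the elements $[ijk]$, which generate $\tilde A_n$, would act trivially, contrary to $\dim W>1$. ∎

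If $V\otimes W$ is simple, then $\operatorname{Hom}_G(\operatorname{End}V,\operatorname{End}W)\cong\operatorname{End}_G(V\otimes W)$ is spanned by $\phi\mapsto\operatorname{tr}(\phi)1$. Since $\operatorname{End}V$ is self-dual,
$$\text{no nontrivial self-dual simple module embeds in both }\operatorname{End}V\text{ and }\operatorname{End}W.\tag{3}$$

**Proposition 2.** *Let $V\otimes W$ be simple, with $\dim V,\dim W>1$. After interchanging the factors if necessary, $W$ satisfies the hypothesis of Lemma 1 and $xV=0$.*

*Proof.* The first assertion is (3) for $\Lambda^2D$.

The operator $\sum_{|I|=3}a_I\otimes a_I$ commutes with $G$, so it is a scalar on $V\otimes W$. For each functional $\phi$ on $\operatorname{End}W$ with $\phi(1)=0$, it follows that $\sum\phi(a_I)a_I$ kills $V$. The vectors $\sum\phi(a_I)e_I$ form a submodule $N\subseteq\Lambda^3M$, and $f_3(N)V=0$.

By Lemma 1(2), $N$ lies in $(\mathbf 1\wedge\Lambda^2M)^\perp=\Lambda^3M_0$. It maps onto $\Lambda^3D$, because $\Lambda^3D\to(\operatorname{End}W)/F$ is injective. It remains to show that $N=\Lambda^3M_0$, which is clear if $p\nmid n$.

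Let $p\mid n$, and let $D_0\subset M_0$ consist of the vectors with last coordinate $0$. For the stabilizer of $n$ in $G$,
$$\Lambda^3M_0=\Lambda^3D_0\oplus(\mathbf 1\wedge\Lambda^2D_0).$$
Lemma 1(2) shows that $\Lambda^3D\not\cong\Lambda^2D$ over $G$. Hence the two summands are simple and non-isomorphic, by (Q1) for $n-1$. So $N\supseteq\Lambda^3D_0$. Since $\Lambda^3D_0$ is not $G$-stable, $N=\Lambda^3M_0$. ∎

## 4. Modules killed by $x$

**Proposition 3.** *A simple $FG$-module $V$ with $xV=0$ is either basic spin or a constituent of some $\Lambda^kD$.*

*Proof for spin $V$.* The preimage of $K$ is a quaternion group. Name its units so that conjugation by $c$ sends $\mathbf i\mapsto\mathbf j\mapsto\mathbf k=\mathbf{ij}$. The operator $c_0=-(1+\mathbf i+\mathbf j+\mathbf k)/2$ induces the same automorphism and satisfies $1+c_0+c_0^2=0$.

Thus $h=c_0^{-1}c$ centralizes $\mathbf i,\mathbf j,\mathbf k$ and satisfies $h^3=1$. Summing over $K$ gives $x=-2(h-h^{-1})$. So $h=1$, whence $s_{123}=-1$ and $\tau_{123}=0$.

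The relations $\tau_{ijk}=0$ say that $e_i-e_j\mapsto\sqrt2\,t_{ij}$ extends to a linear map on $M_0$. The equivalent relations $s_{ijk}=-1$ say that this map satisfies the Clifford relations. So $\hat V$ is a simple $C(M_0)$-module. The kernel of $C(M_0)\to C(D)$ is nilpotent, so $V$ is basic spin. (Characterizing basic spin modules by a quadratic $3$-cycle goes back to Wales [W].)

*Proof for non-spin $V$.* Here $x=(\sum_{g\in K}g)(c-c^{-1})$. We show that $R=\mathbb ZS_n/(x)$ is spanned by $\binom{2n-2}{n-1}$ elements. A pattern-avoiding basis of the hook quotient also appears in Khoroshkin [Kh, Theorem 4.19]. We prove the integral statement directly.

In $R$, two cosets of $K$ in $S_4$ of the same parity have the same sum. Write permutations as words. The lexicographically largest words in the even cosets are $4132,4213,4321$, and in the odd cosets they are $4123,4231,4312$. So a permutation containing one of the patterns $4213,4321,4231,4312$ is an integer combination of smaller permutations. Hence the permutations avoiding these patterns span $R$.

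Read such a permutation from left to right. Record a new maximum, exceeding the previous one by $r$, as $r$ up-steps followed by a down-step. Record any other entry as a down-step. This gives a Dyck path of semilength $n$. Its height after each entry is the number of unused values below the current maximum.

A non-maximum read at height at least $3$ must be the least unused value, or a forbidden pattern appears. So it suffices to count Dyck paths with weight $2$ for each down-step from height $2$ that follows another down-step.

Let $C(y)$ be the Catalan series. An excursion above height $1$ has generating function $y+2y(C-1)=1-y-\sqrt{1-4y}$. The weighted paths therefore have generating function
$$\Big(1-\frac{y}{y+\sqrt{1-4y}}\Big)^{-1}=1+\frac y{\sqrt{1-4y}}.$$
The coefficient of $y^n$ is $\binom{2n-2}{n-1}=\sum_k\binom{n-1}k^2$.

Over $\mathbb Q$, the element $x$ kills every simple $S_4$-module except $S^{(2,2)}$. So it kills all hook modules of $S_n$, which have dimensions $\binom{n-1}k$. By the count, $R$ is a lattice in the product of their endomorphism algebras. Every simple $F\otimes R$-module is therefore a composition factor of some $\Lambda^kM_0$, so it is an exterior power of $D$. ∎

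In Sections 5 and 6, $V$ and $W$ are as in Proposition 2. By (Q2), $W$ is not basic spin. So the proof above gives
$$\tau_{123}W\ne0\quad\text{if }W\text{ is spin}.\tag{4}$$

## 5. Necessity when $V$ is non-spin

After tensoring with the sign, $V$ is a constituent of $\Lambda^kD$ with $1\le k\le d/2$. For $u,v\in M_0$ put
$$Y(u,v)=\sum_{i\ne j}u_iv_jt_{ij}\in\operatorname{End}\hat W.$$
Since all $J_i=\gamma$, this descends to a bilinear map on $D$. It is symmetric in the non-spin case and alternating in the spin case.

In the non-spin case we will use
$$X=Y(e_1-e_2,e_3-e_4)=t_{13}(1+t_{13}t_{24})-t_{14}(1+t_{14}t_{23}).$$
It anticommutes with $t_{12}$ and $t_{34}$, and it commutes with $K$. On the three nontrivial weight spaces of $K$ it equals $2t_{13}$, $-2t_{14}$ and $0$. On the fixed space it equals $2(t_{13}-t_{14})$. Consequently
$$X^2=4\ \text{ where }t_{12}t_{34}=-1,\qquad X^4=12X^2\ \text{ where }t_{12}t_{34}=1.\tag{5}$$
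Moreover
$$X\hat W^K\ne0,\tag{6}$$
since otherwise the $3$-cycles of $A_4$ would fix $\hat W^K$, and $xW=0$.

### 5.1. The case $k=1$

Let $Y$ be the matrix $(t_{ij})$ with zero diagonal, acting on $M\otimes\hat W$. It induces an operator on $D\otimes\hat W$ with matrix coefficients $Y(u,v)$.

If $W=\hat W$ is non-spin, this operator commutes with $G$. It is then a scalar, contrary to (6). If $W\cong W'$ is spin, then $Y(u,v)$ gives a $G$-map $\Lambda^2D\to\operatorname{End}W$. This map is nonzero by (4), contrary to the choice of $W$.

So $W$ is $E^\lambda_\pm$ or $L(\lambda,\pm)$, and $\gamma=0$. The maps $D\otimes W\to D\otimes W'\to D\otimes W$ given by $Y$ are nonzero $G$-maps between simple modules. So $Y^2\ne0$ on $D\otimes W$.

The diagonal entries of $Y^2$ are $z(n-1)$. For $i\ne l$, its $(i,l)$ entry is $\sum_j[ijl]=\sum_j[lij]=-z$, by (1). Hence $Y^2=zn$ on $D\otimes W$, and $p\nmid n$. By Lemma 1 we are in case (N1) or (N2).

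### 5.2. The case $k\ge2$ is impossible

We use the embedding $\Lambda^3D\to\operatorname{End}W$. For $k=2$ it gives a nonzero map $\Lambda^2D\otimes W\to D^*\otimes W$. For $k\ge3$ it gives a nonzero map
$$V\otimes W\hookrightarrow\Lambda^{k-3}D\otimes\Lambda^3D\otimes W\to\Lambda^{k-3}D\otimes W.$$
If $V=\Lambda^kD$, the target has smaller dimension than the simple source, a contradiction. The same holds if $V$ is half of $\Lambda^kD$ and $k=4,5$, since $35>8$ and $126>45$.

There remains the case $G=\tilde A_n$, $d=2k$, $k\ge6$. Normalize the star so that $*^2=1$ and $V$ is its fixed space.

**A quadratic relation.** For $P\in\operatorname{End}D$, let $\rho(P)$ be its action on $\Lambda^kD$ as a derivation, minus $\frac12\operatorname{tr}P$. Then $*\rho(P)*=-\rho(P^{\mathsf T})$. Regard $Y$ as an element of $\operatorname{End}D\otimes\operatorname{End}\hat W$, and put $\Omega=(\rho\otimes1)(Y)$. By the symmetry or skew-symmetry of $Y(u,v)$, the operator $\Omega^2$ commutes with $*$. It therefore preserves $V\otimes W$ and acts there as a scalar.

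Let $u_1,u_2,v_1,v_2\in D$ satisfy $u_i\perp v_j$ for all $i,j$. The form has rank at least $2k-8\ge k-2$ on the orthogonal complement of these four vectors. Let $\theta$ be the wedge of $k-2$ orthonormal vectors in that complement. Put
$$\xi=v_1\wedge v_2\wedge\theta,\qquad\eta=u_1\wedge u_2\wedge\theta.$$
Then $\xi+*\xi$ lies in $V$ and is orthogonal to $\eta$. So the matrix coefficient $\langle\eta,\Omega^2(\xi+*\xi)\rangle\in\operatorname{End}W$ is zero.

The term $*\xi$ contributes nothing: it involves none of the factors of $\theta$, and $\Omega^2$ changes at most two factors. A term coming from $\xi$ survives only if both $v_1$ and $v_2$ are changed. Expanding these terms gives
$$\{Y(u_1,v_1),Y(u_2,v_2)\}=\{Y(u_1,v_2),Y(u_2,v_1)\}\quad\text{on }\hat W.\tag{7}$$

**Non-spin $W$.** For $1\le i\le5$ put $r_i=t_{2i-1,2i}$ and $\alpha_i=e_{2i-1}-e_{2i}$. Put $X_{ij}=Y(\alpha_i,\alpha_j)$. By (7), $X_{12}X_{34}=X_{13}X_{24}$.

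Consider the joint eigenspace $(r_1,r_2,r_3,r_4)=(1,1,-1,-1)$. By (5), the operator $Z=X_{12}^2X_{34}^2=X_{13}^2X_{24}^2$ satisfies both $Z^2=144Z$ and $Z=16$ there. Since $16\cdot128\ne0$ in $F$, this eigenspace is zero. By symmetry, no joint eigenvalue of $(r_1,\dots,r_5)$ has two entries of each sign.

Take a joint eigenvector with $r_1=r_2=\epsilon$. At least two of its other eigenvalues also equal $\epsilon$. Since $X_{12}$ reverses exactly $r_1$ and $r_2$, it must kill this vector. This contradicts (6).

**Spin $W$.** Take
$$u_1=e_1-e_2,\quad u_2=e_3-e_4,\quad v_1=e_1+e_2-2e_5,\quad v_2=e_3+e_4-2e_5.$$
Put $\delta=t_{15}-t_{25}$, $\delta'=t_{35}-t_{45}$, $P=t_{13}-t_{24}$ and $Q=t_{14}-t_{23}$. Then (7) reads
$$4\{t_{12}-\delta,\ t_{34}-\delta'\}=\{Q+P-2\delta,\ Q-P-2\delta'\}.$$
The left side is $4\{\delta,\delta'\}$, and $P^2=Q^2=2$. Both $\{Q+P,\delta'\}$ and $\{Q-P,\delta\}$ equal $s_{135}-s_{235}-s_{145}+s_{245}$. So this expression vanishes.

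It follows that $h_{ij}=s_{ilm}-s_{jlm}$ is independent of the pair $\{l,m\}$ disjoint from $\{i,j\}$. The identity $\tau_{123}-\tau_{124}=\tau_{234}-\tau_{134}$ now becomes $t_{12}h_{34}=-t_{34}h_{12}$, that is,
$$t_{34}h_{34}=t_{12}h_{12}.$$
So $\zeta=t_{ij}h_{ij}$ is independent of $i,j$. It satisfies $g\zeta g^{-1}=\mathrm{sgn}(g)\zeta$, so it is zero or invertible on $\hat W$.

Now $\tau_{123}\zeta=h_{12}+h_{23}+h_{31}=0$, so $\zeta=0$ by (4). Then all $s_{ijk}$ equal one scalar $s$, and $\tau_{123}=(1+s)t_{12}=(1+s)t_{23}$. Since $c$ acts nontrivially, $\tau_{123}=0$. This contradicts (4).

## 6. Necessity when $V=\Delta$ is basic spin

Let $W_1$ be $W$ or $W'$, and let $f:\Lambda^jD\to\operatorname{Hom}(W,W_1)$ be a $G$-map. Using an orthonormal basis $(u_I)$ of $\Lambda^jD\subset C(D)$, put
$$\Phi_f=\sum_Iu_I\otimes f(u_I).$$
This is a $G$-map $\Delta\otimes W\to\Delta_1\otimes W_1$, where $\Delta_1=\Delta$ for even $j$ and $\Delta_1=\Delta'$ for odd $j$. If $\Lambda^jD$ is simple, then $f\mapsto\Phi_f$ is injective. The space of all $G$-maps $\Delta\otimes W\to\Delta_1\otimes W_1$ has dimension at most $1$, by Schur's lemma.

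Write $\Phi_k$ for $\Phi_{f_k}$. Then $\Phi_3$ is an isomorphism $\Delta\otimes W\to\Delta'\otimes W$, and likewise in the reverse direction. So $\Phi_3^2\ne0$. By (3) applied to $\Lambda^3D$, we have $\Delta\not\cong\Delta'$. That is,
$$d\text{ is odd if }G=\tilde S_n,\qquad d\text{ is even if }G=\tilde A_n.\tag{8}$$

**Lemma 4.** *Let $j\ne l$ have the same parity. If both $\Lambda^jD$ and $\Lambda^lD$ have nonzero $G$-maps to $\operatorname{Hom}(W,W_1)$, then $G=\tilde A_n$ and $j+l=d$.*

*Proof.* We may assume that both associated operators $\Phi$ are nonzero. The only doubt is in degree $d/2$ for $\tilde A_n$. There $C(D)$ is faithful on $\Delta\oplus\Delta'$, and we may replace $\Delta$ by $\Delta'$, since $\Delta'\otimes W$ is also simple.

The two operators are then proportional. So the images of $\Lambda^jD$ and $\Lambda^lD$ in $\operatorname{Hom}(\Delta,\Delta_1)$ meet nontrivially, and (Q1) applies. ∎

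Taking $j=0$ shows that $\operatorname{Hom}_G(\Lambda^lD,\operatorname{End}W)=0$ for $l=2,4,6$.

Now let $k=3$, or let $k=2$ and $W$ be spin. Then $f_k$ factors through $\Lambda^k\bar M$. Hence $\sum_Ie_I\otimes f_k(e_I)$ lies in $C(M_0)\otimes\operatorname{End}\hat W$. It maps to $\Phi_k$ under the degree-preserving homomorphism $C(M_0)\to C(D)$.

The components of $\Phi_k^2$ in degrees $2,4,6$ are invariant, so they vanish. Its constant term can be computed in $C(M)$. Therefore
$$\Phi_2^2=-\binom n2,\qquad\Phi_3^2=-\sum_{|I|=3}a_I^2=2\binom n3-\sum_{|I|=3}s_I.\tag{9}$$
Also, summing (1) over all $i\ne j$ gives
$$3\sum_Is_I=-z\,n(n-1)\qquad\text{if }\gamma=0.\tag{10}$$

### 6.1. Spin $W$

By (4), $\Phi_2$ gives isomorphisms $\Delta\otimes W\to\Delta\otimes W'\to\Delta\otimes W$. So $p\nmid n(n-1)$ by (9), and then $p\ne3$ by (10).

Suppose that $n\ge7$. Since $J_1=0$,
$$\sum_{m\ge4}[m123]=(t_{12}+t_{13})[123]=t_{23}-t_{12}.$$
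The alternating sum of this expression over permutations of the indices $1,2,3$ is zero. So $f_4$ factors through $\Lambda^4\bar M=\Lambda^4D$. Lemma 4, applied to $f_2$ and $f_4$, gives $f_4=0$ on $\hat W$.

Now $f_4(e_1\wedge\dots\wedge e_4)$ is the class sum of $[1234]$ in $\tilde S_4$, a group of order prime to $p$. This class sum acts as $\pm3\sqrt{-2}$ on the two spin modules of dimension $2$. So the restriction of $\hat W$ to $\tilde S_4$ is a multiple of the remaining spin module, of dimension $4$. On that module $c$ has trace $1$, so its class sum acts as $2$. Thus
$$\sum_{I\subset H,\ |I|=3}s_I=2\quad\text{for every $4$-set }H.$$
On seven points, the matrix of this linear system is the adjacency matrix of the Kneser graph $K(7,3)$. Its eigenvalues are $4,-3,2,-1$, so it is invertible over $F$. Hence $s_I=1/2$. This contradicts $(s_I-2)(s_I+1)=0$, since $p\ne3$.

So $n=6$, and $G=\tilde S_6$ by (8). The only JS(0) partition of $6$ is $(3,2,1)$. By (4), the restriction of $W$ to $\tilde S_4$ contains the module of dimension $4$, so $\dim\Delta\otimes W\ge16$. For $p=5$, the simple $FS_6$-modules have dimension at most $10$. Hence $p\ge7$, which is the first row of (X).

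### 6.2. Non-spin $W$

Here
$$\sum_{m\ge5}[m1234]=(\gamma-t_{12}-t_{13}-t_{14})(1234)=\gamma(1234)-(12)(34)-(234)-(123).$$
The first two permutations are centralized by odd elements of $S_4$, and the last two are conjugate by an odd element. So the alternating sum over $S_4$ vanishes, and $f_5$ factors through $\Lambda^5\bar M$.

**Suppose that $f_5$ is nonzero on $\Lambda^5D$.** By Lemma 4, $G=\tilde A_n$ and $d=8$. The two maps $f_3$ and $f_5\circ*$ from $\Lambda^3D$ to $\operatorname{End}W$ must be proportional. If $W=\hat W$ this is impossible, since the first is $S_n$-equivariant and the second is sign-equivariant.

So $\hat W$ splits on $A_n$, and $\gamma=0$. By (9) and (10), $3\Phi_3^2=n(n-1)^2$. This excludes $(n,p)=(10,5)$, leaving $n=9$ and $p\ge5$.

By Clifford theory, the number of simple $FS_9$-modules that split on $A_9$ equals the number of $p$-regular classes that split. The classes that split have types $(9)$ and $(5,3,1)$. One splitting module is $\Lambda^4D$, which is killed by $x$ and so is not $\hat W$. Hence $p\ge7$, and $\hat W$ is the other one, the defect zero module $D^{(3^3)}$. This is the second row of (X).

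**Suppose that $f_5$ vanishes on $\Lambda^5D$.** Then $f_5=0$ on $\hat W$, by (2) and the absence of maps from $\Lambda^4D$.

Let $\Sigma^+_I$ and $\Sigma^-_I$ be the symmetrizer and antisymmetrizer of a set $I$. Put $\psi=f_5(e_1\wedge\dots\wedge e_5)$ and $w=(14)(25)$. We claim that
$$\Sigma^-_{123}\,\psi=-2\,\Sigma^-_{123}\,w\,\Sigma^+_{123}\quad\text{in }\mathbb ZS_5.\tag{11}$$
Since $\psi$ anticommutes with transpositions, the left side transforms under $S_3$ by the sign on the left and trivially on the right. It is therefore supported on the permutations $g$ with $|g\{1,2,3\}\cap\{1,2,3\}|=1$. These form the single double coset $S_3wS_3$, of size $36$. The coefficient of $w$ comes from the $5$-cycles $(14253)$ and $(14325)$, each of which has coefficient $-1$ in $\psi$. This proves (11).

So $\Sigma^-_I\Sigma^+_H=0$ on $\hat W$ whenever the $3$-sets $I,H$ meet in one point. The same relation is automatic if they meet in more points. It follows for disjoint sets from
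$$\Sigma^-_{123}=\Sigma^-_{1234}+t_{14}\Sigma^-_{234}+t_{24}\Sigma^-_{134}+t_{34}\Sigma^-_{124}.$$
Thus $\Sigma^-_{123}$ kills the submodule $\sum_H\Sigma^+_H\hat W$, and one of $\Sigma^\pm_{123}$ kills $\hat W$. After tensoring with the sign, we may assume it is $\Sigma^-_{123}$. The column antisymmetrizer of a $\lambda$-tableau does not kill $D^\lambda$ [J, §11]. So $\hat W=D^{(a,b)}$, with $b>0$ and $(a,b)$ JS.

We record an observation:
$$\text{if both }\Sigma^\pm_{123}\text{ kill a nonzero }FS_5\text{-module, then }A_5\text{ acts trivially and }p=3.\tag{12}$$
Indeed, $1+c+c^2=0$ on such a module. Since $c$ permutes the three nontrivial weight spaces of $K$ cyclically, these spaces vanish. So $K$, and hence $A_5$, acts trivially.

By (12), $\hat W\not\cong\hat W\otimes\mathrm{sgn}$, so $W=\hat W$.

The scalar $\gamma$ is the residue of the top removable node of $(a,b)$. Since $a=b$ or $a-b\equiv-2\pmod p$, we get $\gamma=n/2-2$. The relation $\Sigma^-_{ijk}=0$ says that $s_{ijk}=t_{ij}+t_{jk}+t_{ik}-1$, and we have $\sum_{i<j}t_{ij}=n\gamma/2$. So (9) becomes
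$$\Phi_3^2=3\binom n3-\frac{(n-2)n\gamma}2=\frac{n(n^2-4)}4.\tag{13}$$
This is nonzero. Together with (8), it puts us in case (B).

## 7. Sufficiency and the labels

In this section $n\ge4$ is arbitrary.

### 7.1. Cases (N1) and (N2)

Let $A$ be the normal node of $\lambda$, and put $\mu=\lambda\setminus A$. The node $A$ has residue $0$. In (N1) this holds because the scalar $J_n$ changes sign on tensoring with $\mathrm{sgn}$.

We have $\varepsilon_0(\mu)=0$. For $i\ne0$, removing $A$ changes the $i$-signature only if $i=\pm1$, or $i=1$ in the spin case. In each such signature it creates one removable node or destroys one addable node. Hence $\sum w_i\varepsilon_i(\mu)\le2$, and $\sum w_i\varphi_i(\mu)\le3$ by (Q3)(c).

Since $p\nmid n$,
$$\operatorname{Ind}\mathsf D(\mu)=M\otimes\mathsf D(\lambda)=\mathsf D(\lambda)\oplus\big(D\otimes\mathsf D(\lambda)\big).$$
As $\operatorname{Ind}_0\mathsf D(\mu)$ is indecomposable, it equals $\mathsf D(\lambda)$. Therefore
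$$\varphi_0(\mu)=1,\qquad 0<\sum_{i\ne0}w_i\varphi_i(\mu)\le2.$$

**In (N2)**, $\mu$ has exactly one conormal node besides $A$. This must be the top addable node, which is always conormal. By (Q3)(b), $D\otimes D(\lambda)$ is $D(\nu)$ if $\lambda$ has type M, and $D(\nu)^{\oplus2}$ if $\lambda$ has type Q. The type of $\nu$ is opposite to that of $\lambda$. These two statements give (N2) for $\tilde A_n$ and $\tilde S_n$ respectively.

**In (N1)**, tensoring with the sign interchanges $\operatorname{Ind}_iD^\mu$ and $\operatorname{Ind}_{-i}D^\mu$. So $D\otimes D^\lambda$ is a sum of two non-isomorphic simple modules interchanged by the sign. Hence $D\otimes E^\lambda_\pm$ is simple. To identify it, we show that the two bottom addable nodes of $\lambda$ are conormal for $\mu$.

Since $\dim W>1$, the partition $\lambda$ is neither $(n)$ nor $(n)^{\mathtt M}$. The latter is the partition into $\min(n,p-1)$ nearly equal parts. These are the only JS partitions in which $A$ is adjacent to one of the two nodes, so both nodes are addable for $\mu$.

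The lower node is automatically conormal. Let $m<p$ be the multiplicity of the smallest part of $\lambda$. The removable nodes of $\mu$ to the left of the upper node differ from it in content by $m$ if $\lambda$ is not a rectangle. If $\lambda$ is a rectangle, they differ by $m\pm1$, and $1<m<p-1$. None has the same residue as the upper node, so that node is conormal too.

### 7.2. Simplicity in case (B)

Here $p\ge5$. We may take $W=D^{(a,b)}$, on which $\Sigma^-_{123}=0$ and all $J_i=\gamma$. Put $U=\Delta\otimes W$ and
$$m_j=\dim\operatorname{Hom}_{S_n}(\Lambda^jD,\operatorname{End}W).$$
The even part of $C(D)$ is $\operatorname{End}\Delta$ if $G=\tilde S_n$, and is induced from $\operatorname{End}\Delta$ if $G=\tilde A_n$. In both cases $\dim\operatorname{End}_GU=\sum_{j\text{ even}}m_j$. Note that $\Lambda^jD$ is a summand of both $\Lambda^jM$ and $\Lambda^{j+1}M$.

*We have $m_2=0$.* The image of $e_1\wedge e_2$ under a map $\Lambda^2M\to\operatorname{End}W$ anticommutes with $t_{12}$ and commutes with all $t_{ij}$ for $i,j\ge3$. But on $W$,
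$$t_{12}=2\gamma-\frac{n\gamma}2+\sum_{3\le i<j}t_{ij}.$$
So that image is zero.

*We have $m_j=0$ for $j\ge4$.* The image $\phi$ of $e_1\wedge\dots\wedge e_{j+1}$ anticommutes with the transpositions in $S_5$. So $\phi W$ is an $S_5$-submodule killed by both $\Sigma^\pm_{123}$. It is zero by (12).

Thus $\operatorname{End}_GU=F$. Since $m_2=m_4=m_6=0$, the computation (9), (13) of $\Phi_3^2$ applies. So $\Phi_3$ is an isomorphism from $U$ to $U'=\Delta'\otimes W$.

Every simple spin module $N$ satisfies $N^*\cong N$ or $N^*\cong N'$, because $N\oplus N'$ has a real Brauer character. In particular $U^*\cong U$. If $N$ is a simple submodule of $U$, then $N^*$ also embeds in $U$, so $N$ is a quotient of $U$. As $\operatorname{End}_GU=F$, we get $U=N$. Finally, $U\cong U'$ shows that $U=L(\mu,0)$ for some $\mu$.

### 7.3. The label in case (B)

We consider characters on $p$-regular elements of odd order. There the characters $[D(\mu)]$ are linearly independent. We quote three facts.

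- **Schur's $Q$-functions** [St]. Up to a nonzero factor, the ordinary spin character labelled $(a,b)$ corresponds to $Q_{a,b}$. We use $Q_{a,b}=-Q_{b,a}$, and $Q_{a,b}=0$ if an index is negative. Up to factors depending only on $n$, restriction sends $Q_{a,b}$ to $Q_{a-1,b}+Q_{a,b-1}$, and the product of a basic spin character with $\chi^{(a,b)}$ is
$$q_aq_b-q_{a+1}q_{b-1}=Q_{a,b}+Q_{a+1,b-1}.$$
Here $\chi^{(a,b)}$ is defined for all integers $a,b$ by the Jacobi–Trudi determinant.
- **Two-row characters** [J, 12.2 and 24.15], [K2]. The character $[D^{(a,b)}]$ is $\chi^{(a,b)}$ plus a combination of the $\chi^{(a+j,b-j)}$ with $j>0$. If $a-b\le p-2$, it equals $\sum_{j\in\mathbb Z}\chi^{(a+jp,b-jp)}$.
- **Regularization** [BrK2], with the labellings identified by [KS]. For a strict partition $\alpha$, let $\alpha^R$ be the restricted $p$-strict partition with the same number of nodes in each ladder. The ladders are generated by $(r,s+p)\sim(r+1,s)$ and $(r,kp)\sim(r,kp+1)$. Then $D(\alpha^R)$ occurs in the reduction of the spin character $\alpha$, and every $D(\nu)$ that occurs has $\nu\trianglelefteq\alpha^R$.

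**Suppose that $a-b\ge2p-2$.** Move the first row along ladders into columns $1,\dots,p$, and the second row into columns $p+1,\dots,2p$. This shows that $(a,b)^R=\beta_a+\beta_b$, which has exactly $b$ nodes beyond column $p$. Likewise $(a+j,b-j)^R$ has only $b-j$ such nodes. So $D(\beta_a+\beta_b)$ occurs in $Q_{a,b}$ and in no $Q_{a+j,b-j}$ with $j>0$. Therefore $\mu=\beta_a+\beta_b$.

**Suppose that $a-b\in\{0,p-2\}$.** For integers $u,v$ put $\omega_{u,v}=\sum_{j\in\mathbb Z}Q_{u+jp,v-jp}$. Then $\omega_{u,v}=\omega_{u+p,v-p}=-\omega_{v,u}$, so $\omega_{u,v}=0$ if $u\equiv v\pmod p$. Separating blocks gives, up to normalization,
$$\operatorname{Res}_i\omega_{u,v}=\delta_{i,\operatorname{res}u}\,\omega_{u-1,v}+\delta_{i,\operatorname{res}v}\,\omega_{u,v-1}.\tag{14}$$
The character $[D(\mu)]$ is proportional to $\omega_{a,b}+\omega_{a+1,b-1}$. This is $\omega_{a+1,b-1}$ if $a=b$, and $\omega_{a,b}$ if $a-b=p-2$. In both cases the indices are congruent to $n/2\pm1$. Modulo $p$ they are nonzero and distinct, with nonzero sum. So the following claim gives the stated label.

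**Claim.** *Let $\kappa=(p^m,r,s)$ with $p>r>s>0$ and $r+s\ne p$, and put $\omega(\kappa)=\omega_{mp+r,s}$. Then $\omega(\kappa)\ne0$. If $[D(\mu)]$ is proportional to $\omega(\kappa)$, then $\mu=\kappa$.*

We use induction on $|\kappa|$. The case $\kappa=(2,1)$ is clear, since $p\ge5$. Otherwise define $i$, $l$ and $\kappa^-$ as follows.

| Case | $i$ | $l$ | $\kappa^-$ |
|---|---|---|---|
| $r+s=p+1$ | $\operatorname{res}s$ | $2$ | $(p^m,r-1,s-1)$ |
| $r+s\ne p+1,\ s>1$ | $\operatorname{res}s$ | $1$ | $(p^m,r,s-1)$ |
| $s=1,\ r>2$ | $\operatorname{res}r$ | $1$ | $(p^m,r-1,1)$ |
| $(r,s)=(2,1),\ m>0$ | $0$ | $2$ | $(p^{m-1},p-1,2)$ |

Each $\kappa^-$ satisfies the hypotheses of the claim. By (14), $\operatorname{Res}_i^l\omega(\kappa)$ is a nonzero multiple of $\omega(\kappa^-)$, and $\operatorname{Res}_i\omega(\kappa^-)=0$. Induction and (Q3)(a) give $\omega(\kappa)\ne0$ and $\tilde e_i^l\mu=\kappa^-$.

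The partition $\kappa^-$ has no removable $i$-node, and adding its $l$ leftmost addable $i$-nodes gives $\kappa$. So $\mu=\tilde f_i^l\kappa^-=\kappa$, which proves the claim.

### 7.4. The first two rows of (X)

Write $\langle\alpha\rangle$ for ordinary spin characters. Stembridge's rule [St, Theorem 9.3] gives
$$\langle6\rangle_\pm\langle3,2,1\rangle_\pm=\chi^{(3,2,1)},\qquad\langle9\rangle\chi^{(3^3)}=2\langle5,3,1\rangle.$$
The degrees are $4\cdot4=16$ and $16\cdot42=2\cdot336$. So on $\tilde A_9$, each product of constituents has degree $8\cdot21=168$ and is one of the two constituents of $\langle5,3,1\rangle$. For $p\ge7$ the resulting characters have defect zero, so they remain irreducible, with the same labels.

## 8. The small groups

It remains to treat $n\le5$, the case $(n,p)=(6,3)$, and $\tilde A_7$ with $p\ne7$. We use the degrees in [At].

**$n=4$.** All degrees are at most $4$. Degree $4$ occurs only for a spin module of $\tilde S_4$ with $p\ge5$. The only candidate is $\Delta\otimes D^{(2,2)}$, which is case (B).

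**$n=p=5$.** All degrees are at most $5$. Every module of dimension $2$ restricts to the natural module of $\tilde A_5=SL_2(5)$. Its tensor square has summands of dimensions $1$ and $3$, so there are no examples.

**$n=5$ with $p\ne5$, and $(n,p)=(6,3)$.** For $\tilde S_n$, all degrees greater than $1$ lie between $4$ and $12$, so there are no examples.

The group $\tilde A_n$ is $SL_2(5)$ or $SL_2(9)$. It has two modules $N,\bar N$ of dimension $2$, which are basic spin. It has two modules $S^2N,S^2\bar N$ of dimension $3$, which are the $E^{(n-2,1^2)}_\pm$. The other nontrivial degrees lie in $\{4,5,6\}$ for $n=5$ and in $\{4,6,9\}$ for $n=6$. So both factors have dimension $2$ or $3$.

A product of two unbarred or two barred modules is reducible, by contraction with the invariant form. The mixed products are the simple modules of dimensions $4$, $6$ and, for $n=6$ only, $9$. This follows from the character table for $SL_2(5)$, and from Steinberg's tensor product theorem for $SL_2(9)$.

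Let $g$ of order $5$ have eigenvalues $\zeta^{\pm1}$ on $N$. Its Brauer character value on $N\otimes S^2\bar N$ is $(\zeta+\zeta^{-1})(1+\zeta+\zeta^{-1})=1$. Its value on $N\otimes S^2N$ is different. This gives exactly the last five rows of (X).

**$\tilde A_7$ with $p\ne7$.** All degrees are at most $36$. The nontrivial degrees below $10$ lie in $\{4,6,8\}$, and none of $16,24,32$ is a degree. Degree $36$ occurs only for a spin module. Degree $6$ occurs only for $D$ and, when $p=3$, for $E((4,2,1),\pm)$. So the only candidate is $D\otimes E((4,2,1),\pm)$ with $p=3$, which is case (N2).

This completes the proof of the theorem. ∎

## References

- [At] J. Conway et al., *Atlas of Finite Groups*, Oxford, 1985; C. Jansen, K. Lux, R. Parker, R. Wilson, *An Atlas of Brauer Characters*, Oxford, 1995.
- [Be] C. Bessenrodt, On mixed products of complex characters of the double covers of the symmetric groups, *Pacific J. Math.* 199 (2001).
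- [BK1] C. Bessenrodt, A. Kleshchev, On Kronecker products of complex representations of the symmetric and alternating groups, *Pacific J. Math.* 190 (1999).
- [BK2] C. Bessenrodt, A. Kleshchev, On tensor products of modular representations of symmetric groups, *Bull. London Math. Soc.* 32 (2000).
- [BK3] C. Bessenrodt, A. Kleshchev, Irreducible tensor products over alternating groups, *J. Algebra* 228 (2000).
- [BK4] C. Bessenrodt, A. Kleshchev, On Kronecker products of spin characters of the double covers of the symmetric groups, *Pacific J. Math.* 198 (2001).
- [BrK1] J. Brundan, A. Kleshchev, Hecke–Clifford superalgebras, crystals of type $A^{(2)}_{2\ell}$ and modular branching rules for $\hat S_n$, *Represent. Theory* 5 (2001).
- [BrK2] J. Brundan, A. Kleshchev, James' regularization theorem for double covers of symmetric groups, *J. Algebra* 306 (2006).
- [J] G. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.
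- [Kh] A. Khoroshkin, Commutative bishuffle algebras and pattern avoidance, arXiv:2611.29782.
- [K1] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge, 2005.
- [K2] A. Kleshchev, Completely splittable representations of symmetric groups, *J. Algebra* 181 (1996).
- [KS] A. Kleshchev, V. Shchigolev, Modular branching rules for projective representations of symmetric groups and lowering operators for the supergroup $Q(n)$, *Mem. Amer. Math. Soc.* 220 (2012).
- [KT] A. Kleshchev, P. H. Tiep, On restrictions of modular spin representations of symmetric and alternating groups, *Trans. Amer. Math. Soc.* 356 (2004).
- [M1] L. Morotti, Irreducible tensor products of representations of covering groups of symmetric and alternating groups, *Represent. Theory* 25 (2021); arXiv:2003.02748.
- [M2] L. Morotti, Irreducible tensor products for alternating groups in characteristic 5, arXiv:1805.10095.
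- [M3] L. Morotti, Irreducible tensor products for alternating groups in characteristics 2 and 3, arXiv:1901.06997.
- [M4] L. Morotti, Composition factors of 2-parts spin representations of symmetric groups, *Algebr. Comb.* 3 (2020).
- [Pe] M. Peel, Hook representations of the symmetric groups, *Glasgow Math. J.* 12 (1971).
- [Ph] A. Phillips, Restricting modular spin representations of symmetric and alternating groups to Young-type subgroups, *Proc. London Math. Soc.* 89 (2004).
- [St] J. Stembridge, Shifted tableaux and the projective representations of symmetric groups, *Adv. Math.* 74 (1989).
- [W] D. Wales, Some projective representations of $S_n$, *J. Algebra* 61 (1979).
- [Z] I. Zisser, Irreducible products of characters in $A_n$, *Israel J. Math.* 84 (1993).
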